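\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[A variational classification]{Discrete conformal structures on surfaces with boundary---A variational classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Discrete conformal structures; Classification; Variational principles; Surfaces with boundary; Elliptic functions}

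\begin{abstract}
In this paper, we classify the ways of assigning edge lengths on an ideally triangulated surface, from variables on its boundary components, for which every hexagon has a variational principle.
No partial edge lengths or face centers are assumed, and the lengths need only be $C^1$.
The answer is a single analytic family, from which the Xu-Zheng classification of discrete conformal structures follows.
We then assume only that the total boundary lengths form a gradient, for smooth edge lengths on a simplicial triangulation.
We prove that the same classification holds unless two adjacent hexagons are of an exceptional type.
In the exceptional case, under a nondegeneracy condition, we show that every edge which couples its two ends is given by elliptic functions or their degenerations, and we construct examples from confocal conics.
Finally, we obtain parallel results for closed hyperbolic and spherical polyhedral surfaces.
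\end{abstract}

\maketitle

\section{Introduction}

A discrete conformal structure determines the edge lengths of a triangulated surface from one variable at each vertex.
Since the work of Colin de Verdi\`ere \cite{CdV}, the main tool for studying such structures has been a variational principle: in suitable variables, the curvature is the gradient of a function.
On surfaces with boundary, examples with this property were found by Guo-Luo \cite{GL}, Guo \cite{Guo} and Xu \cite{Xu}.
Following the axiomatic approach of Glickenstein \cite{G} and Glickenstein-Thomas \cite{GT} on closed surfaces, Xu-Zheng \cite{XZ1} defined and classified discrete conformal structures on surfaces with boundary.
They derived variational principles, rigidity and existence results for these structures in \cite{XZ2}.

In the axiomatic approach, the variational principle is deduced from axioms about an auxiliary dual structure.
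This leaves open whether the axioms miss other structures to which the variational method applies.
In this paper, we drop the axioms and classify the length functions under the sole assumption that a variational principle exists.

\subsection{Discrete conformal structures and length rules}

Let $\Sigma$ be a compact connected surface with boundary components $B=\{1,\dots,N\}$, and let $\widetilde\Sigma$ be the closed surface obtained by collapsing each of them to a point.
An ideal triangulation $\T$ of $\Sigma$ is a triangulation of $\widetilde\Sigma$ with vertex set $B$.
We write $E$ and $F$ for its sets of edges and faces, and we assume that every edge has two distinct ends.
Given $l\in\R^E_{>0}$, each face $\{ijk\}$ is realized by a unique right-angled hyperbolic hexagon with alternate sides $l_{ij},l_{jk},l_{ki}$ \cite[Theorem 3.5.14]{Rat}.
Its other three sides $\theta_i,\theta_j,\theta_k$ are the boundary arcs.
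The sum $K_i$ of all the arcs at $i$ is the length of the boundary component $i$.

A \emph{discrete conformal structure} in the sense of \cite{XZ1} consists of smooth real functions $d_{ij}(f_i,f_j)$, one for each oriented edge, such that $l_{ij}=d_{ij}+d_{ji}>0$ and
\begin{equation}\label{axioms}
\frac{\partial l_{ij}}{\partial f_i}=\coth d_{ij},\qquad
\rho_{ij}\rho_{jk}\rho_{ki}=1\ \text{ on each face},\qquad
\text{where }\rho_{ij}=\frac{\sinh d_{ij}}{\sinh d_{ji}}.
\end{equation}
We let $f$ range over any product of open intervals.
The main theorem of \cite{XZ1} can be stated as follows.

\begin{theorem}[\cite{XZ1}, Theorem 1.4]\label{thm:XZ}
Let $\epsilon_{ij}$ be the sign of $\rho_{ij}$.
There are constants $\alpha_i$, $\eta_{ij}$, $C_{ij}$ such that one of the following holds on all edges simultaneously.
\begin{description}
\item[(I)] $\cosh l_{ij}=-\epsilon_{ij}\sqrt{(1+\alpha_ie^{2f_i})(1+\alpha_je^{2f_j})}+\eta_{ij}e^{f_i+f_j}$, with all $1+\alpha_ie^{2f_i}>0$.
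\item[(II)] $\cosh l_{ij}=\epsilon_{ij}\sqrt{(1+\alpha_ie^{2f_i})(1+\alpha_je^{2f_j})}+\eta_{ij}e^{f_i+f_j}$, with all $1+\alpha_ie^{2f_i}<0$.
\item[(III)] $\cosh l_{ij}=-\epsilon_{ij}\cosh(f_j-f_i-C_{ij})+\eta_{ij}e^{f_i+f_j}$, where $C_{ij}=-C_{ji}$ and $C_{ij}+C_{jk}+C_{ki}=0$ on each face.
\end{description}
Each face has either zero or two edges with $\epsilon_{ij}=-1$.
\end{theorem}

Of the axioms above, we keep only the requirement that the length of an edge depends on its two ends.

\begin{definition}\label{def:rule}
Let $U=\prod_{i\in B}I_i$ be a product of open intervals, translated so that $0\in U$.
A \emph{length rule} is a $C^1$ map $l:U\to\R^E_{>0}$ such that $l_{ij}$ depends only on $u_i$ and $u_j$.
A face $\{ijk\}$ is \emph{variational} if
\[
\frac{\partial\theta_r}{\partial u_s}=\frac{\partial\theta_s}{\partial u_r}\quad\text{for all } r,s\in\{i,j,k\}.
\]
The rule is \emph{globally variational} if $\partial K_i/\partial u_j=\partial K_j/\partial u_i$ for all $i,j\in B$, that is, if $K$ is a gradient.
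\end{definition}

By a \emph{change of variables} we always mean a diffeomorphism of each interval $I_i$ separately.
If all faces are variational, then the rule is globally variational.

\subsection{Classification of variational length rules}

Our first result treats the faces one at a time.

\begin{theorem}\label{thm:face}
All faces of a length rule are variational if and only if there exist $\kappa\in\R$, $c\in\R^N$ and $\eta\in(1,\infty)^E$ such that
\begin{equation}\label{main}
\cosh l_{ij}=\frac{\eta_{ij}-c_jM_i-c_iM_j+\kappa M_iM_j}{M_i'M_j'}
\end{equation}
for every edge, where $M_i=M_i(u_i)$ is the solution of
\[
M_i''+\kappa M_i=c_i,\qquad M_i(0)=0,\qquad M_i'(0)=1,
\]
and $M_i'>0$ on $I_i$.
The parameters $(\kappa,c,\eta)$ are unique, and every choice of them occurs when $U$ is small.
The same statement holds for a single face.
\end{theorem}

In particular, such a rule is real analytic.
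Put $a_i=-M_i''/M_i'$.
The next corollary locates the discrete conformal structures inside the family \eqref{main}.

\begin{corollary}\label{cor:XZ}
\begin{description}
\item[(a)] Every face of a $C^1$ discrete conformal structure becomes variational after a change of its three variables, and then $a_i,a_j,a_k$ have no zeros.
Theorem \ref{thm:XZ} holds for $C^1$ structures, and the cases (I), (II), (III) are the cases $\kappa<0$, $\kappa>0$, $\kappa=0$.
\item[(b)] A variational face defines a discrete conformal structure in the variables $f_r=\int a_r\,du_r$ exactly where
\[
a_r\neq0\quad\text{and}\quad a_r^2+a_s^2+2a_ra_s\cosh l_{rs}>0\qquad\text{for all distinct } r,s\in\{i,j,k\}.
\]
\end{description}
\end{corollary}

\begin{remark}\label{rem:new}
The family \eqref{main} is strictly larger than the one in Theorem \ref{thm:XZ}.
It continues analytically across the zeros of the $a_i$, and it contains rules with $a_i\equiv0$.
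For $\kappa=c_i=0$, it gives
\[
\cosh l_{ij}=\frac{\eta_{ij}-c_ju_i}{1+c_ju_j}.
\]
For generic parameters, no change of variables turns such a rule into a discrete conformal structure.
See Remark \ref{rem:proofnew}.
\end{remark}

In applications, what one needs is a potential for $K$, and the asymmetries of two adjacent faces might cancel.
Our main result describes when this can happen.

\begin{definition}\label{def:split}
A face $\{ijk\}$ of a smooth length rule is \emph{split} if $\partial^2\theta_r/\partial u_s\partial u_t\equiv0$ whenever $\{r,s,t\}=\{i,j,k\}$.
\end{definition}

Geometrically, a face is split if and only if it can be drawn in $\mathbb H^2$ so that its boundary geodesic at $r$ depends on $u_r$ alone, for each $r$ (Lemma \ref{lem:split}).
A variational face is split only if its parameters satisfy one algebraic equation (Lemma \ref{lem:H}).

\begin{theorem}\label{thm:global}
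Suppose that $\T$ is simplicial and that $l$ is a smooth, globally variational length rule.
\begin{description}
\item[(a)] Every face is variational or split.
\item[(b)] If no two split faces share an edge, then $l$ is given by \eqref{main}.
\item[(c)] Suppose that every derivative $\partial l_{ij}/\partial u_i$ is nonzero on a dense set.
Then each edge $\{ij\}$ is of one of the following two kinds.
\begin{description}
\item[(i)] $\partial K_i/\partial u_j\equiv0$.
In this case, both faces at $\{ij\}$ are split.
Their union is a right-angled octagon that can be drawn so that each of its four boundary geodesics depends only on its own variable.
\item[(ii)] $\partial K_i/\partial u_j\not\equiv0$.
In this case,
\begin{equation}\label{elliptic}
\tanh^2\frac{l_{ij}}2=\frac{Y(u_i+u_j)}{W(u_i-u_j)},
\end{equation}
where $Y$ and $W$ are positive solutions of the same equations
\[
(Z')^2=P(Z),\qquad 2Z''=P'(Z),
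\]
for a real polynomial $P$ of degree at most $4$.
If one of the two faces at $\{ij\}$ is variational, one can take $\deg P\le2$.
Otherwise $P(Z)=\nu^2Z^4+\dots+\mu^2$ with real $\nu$ and $\mu\ne0$, and $\partial K_i/\partial u_j=\mu(1/Y-1/W)$.
\end{description}
\end{description}
\end{theorem}

\begin{remark}
The hypothesis in (b) cannot be removed, and elliptic functions do occur in (c).
In Section \ref{sec:example}, we construct globally variational rules that are not discrete conformal structures in any variables.
Part (c) gives the form of each individual length function.
We do not determine which collections of functions \eqref{elliptic} can be assembled on a given triangulation.
\end{remark}

Theorem \ref{thm:global} also decides which discrete conformal structures without split faces have a variational principle on the whole surface.
By \eqref{axioms}, $\rho$ is a $1$-cocycle with values in the multiplicative group $\R^*$.

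\begin{corollary}\label{cor:obstruction}
Consider a discrete conformal structure on a simplicial $\T$ with no split face.
The class $[\rho]\in H^1(\widetilde\Sigma;\R^*)$ is independent of $f$.
The structure is globally variational after a change of variables if and only if $[\rho]$ is trivial.
If $H^1(\widetilde\Sigma;\R)\ne0$, there are structures of type (III) that are not globally variational in any variables.
\end{corollary}

\begin{remark}
For discrete conformal structures, the implication from the axioms to the symmetry of the angle derivatives is due to Glickenstein \cite{G}, Glickenstein-Thomas \cite{GT} and Xu-Zheng \cite{XZ2}.
Our contribution is the converse direction.
The closest earlier converse that we know is due to Luo \cite[Theorem 1.5]{Luo}.
It determines the closed forms $\sum\phi(\theta_i)\,d\psi(r_i)$ on a single triangle when the lengths are prescribed by $l_{ij}=r_i+r_j$.
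Here the length functions are the unknowns.
Differentiating the cosine law, as in Section \ref{sec:cosine}, is the method of \cite{Luo,GL}, and the separation of variables in Section \ref{sec:XZ} follows \cite{GT,XZ1}.
Variational principles built from elliptic functions of $u_i\pm u_j$ appear in Bobenko's orthogonal ring patterns \cite{Bob}.
\end{remark}

\subsection{Organization of the paper}
In Section \ref{sec:face}, we study a single hexagon and prove Theorem \ref{thm:face} and Corollary \ref{cor:XZ}.
In Section \ref{sec:global}, we prove Theorem \ref{thm:global} and Corollary \ref{cor:obstruction}.
In Section \ref{sec:relations}, we construct the elliptic examples and transfer the classification to closed surfaces.

\section{Characterization of variational faces}\label{sec:face}

\subsection{Derivatives of the cosine law}\label{sec:cosine}

Fix a face $\{123\}$, and write $\partial_r=\partial/\partial u_r$ and $x_{rs}=\cosh l_{rs}$.
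Let $G$ be the symmetric matrix with $G_{rr}=1$ and $G_{rs}=-x_{rs}$ for $r\neq s$.
We single out the edge $\{12\}$ and set
\[
x=x_{12},\quad p=x_{13},\quad q=x_{23},\quad \delta=x^2-1,\quad
\Delta=\sqrt{-\det G}=\sqrt{p^2+q^2+2xpq+\delta}.
\]
The cosine law $\cosh\theta_1=(q+xp)/(\sinh l_{12}\sinh l_{13})$ and its analogue for $\theta_2$ give
\begin{equation}\label{cos}
z_1:=\coth\theta_1=\frac{q+xp}{\Delta},\qquad z_2:=\coth\theta_2=\frac{p+xq}{\Delta}.
\end{equation}
We also put
\[
\lambda_1=\frac{\partial_1x}{\delta},\qquad \lambda_2=\frac{\partial_2x}{\delta},\qquad
\varphi_1=\partial_2\theta_1,\qquad\varphi_2=\partial_1\theta_2 .
\]

\begin{lemma}\label{lem:derivatives}
For any length rule,
\begin{gather}
\Delta\varphi_1=\partial_2q-\lambda_2(p+xq),\label{phi}\\
\partial_1z_2=(1-z_2^2)\varphi_2,\qquad
\partial_1z_1=\lambda_1(xz_1-z_2)+(x-z_1z_2)\varphi_2.\label{dz}
\end{gather}
If the rule is smooth, then
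\begin{equation}\label{dphi}
\partial_1\varphi_1=-nz_2-x\lambda_1\varphi_1-\lambda_2\varphi_2,
\qquad\text{where } n=\varphi_1\varphi_2+\chi,\quad\chi=\partial_2\lambda_1+x\lambda_1\lambda_2 .
\end{equation}
These formulas also hold with the indices $1,2$ exchanged, which exchanges $p$ and $q$ and leaves $n$ and $\chi$ unchanged.
\end{lemma}

\begin{proof}
Expanding \eqref{cos} gives the identities
\[
\delta p=\Delta(xz_1-z_2),\qquad \delta(x+pq)=\Delta^2(x-z_1z_2).
\]
Regarding $z_1$ as a function of $(x,p,q)$, we obtain
\[
\frac{\partial z_1}{\partial q}=\frac{1-z_1^2}{\Delta},\qquad
\frac{\partial z_1}{\partial x}=\frac p\Delta-\frac{z_1(x+pq)}{\Delta^2}=-\frac{z_2(1-z_1^2)}{\delta}.
\]
Since $dz_r=(1-z_r^2)\,d\theta_r$ and $\partial_2p=0$, this proves \eqref{phi} and the first formula in \eqref{dz}.

Exchanging the indices in \eqref{phi} gives $\partial_1p=\Delta(\varphi_2+\lambda_1z_1)$.
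As $\partial_1q=0$, we have $\Delta\,\partial_1\Delta=(p+xq)\partial_1p+(x+pq)\delta\lambda_1$, and hence
\[
\partial_1\Delta=\Delta(z_2\varphi_2+x\lambda_1).
\]
Therefore
\[
\partial_1z_1=\frac{\delta\lambda_1p+x\,\partial_1p}{\Delta}-z_1(z_2\varphi_2+x\lambda_1)
=\lambda_1(xz_1-z_2)+(x-z_1z_2)\varphi_2 .
\]
Finally, $\varphi_1=\partial_2q/\Delta-\lambda_2z_2$, and $\partial_2q$ does not depend on $u_1$.
Thus
\[
\partial_1\varphi_1=-(\varphi_1+\lambda_2z_2)(z_2\varphi_2+x\lambda_1)-z_2\,\partial_1\lambda_2-\lambda_2(1-z_2^2)\varphi_2 .
\]
This is \eqref{dphi}, because $\partial_1\lambda_2=\partial_2\lambda_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:face}}\label{sec:proofface}

For each oriented edge, define the continuous function
\begin{equation}\label{ars}
a_{rs}(u_r,u_s)=\frac{x_{rs}\,\partial_rx_{rs}-\partial_sx_{rs}}{x_{rs}^2-1}.
\end{equation}
These functions are the unique solution of the linear equations $\partial_rx_{rs}=a_{rs}x_{rs}+a_{sr}$.

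\begin{lemma}\label{lem:linear}
The face $\{123\}$ is variational if and only if there are continuous functions $a_r(u_r)$ such that
\begin{equation}\label{linear}
\partial_rx_{rs}=a_rx_{rs}+a_s\qquad\text{for all distinct } r,s\in\{1,2,3\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $e=(a_{12}-a_{13},\,a_{23}-a_{21},\,a_{31}-a_{32})^T$.
We have $a_{12}=x\lambda_1-\lambda_2$ and $a_{21}=x\lambda_2-\lambda_1$, so \eqref{phi} gives
\[
\Delta(\varphi_1-\varphi_2)=(\partial_2q-a_{21}q)-(\partial_1p-a_{12}p)=pe_1+qe_2-e_3=-(Ge)_3 .
\]
By cyclic symmetry, the face is variational if and only if $Ge=0$.
Since $\det G\ne0$, this is equivalent to $a_{rs}=a_{rt}$ for $\{r,s,t\}=\{1,2,3\}$.
The left side is independent of $u_t$ and the right side is independent of $u_s$.
So both are equal to a function $a_r(u_r)$.
\end{proof}

Suppose that \eqref{linear} holds, and put
\[
m_r=\exp\Big(-\int_0^{u_r}a_r\Big),\qquad M_r=\int_0^{u_r}m_r,\qquad c_r=m_r'(0),\qquad R=x_{rs}m_rm_s .
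\]
Then \eqref{linear} is equivalent to
\begin{equation}\label{R}
\partial_rR=-m_rm_s',\qquad\partial_sR=-m_r'm_s .
\end{equation}
Let $\eta_{rs}=x_{rs}(0,0)$.
Integrating \eqref{R} from $(0,0)$ to $(u_r,u_s)$ along the two paths on the boundary of the rectangle, we find
\[
R=\eta_{rs}-c_sM_r-m_r'M_s=\eta_{rs}-c_rM_s-m_s'M_r .
\]
Hence $(c_r-m_r')M_s=(c_s-m_s')M_r$.
Since $M_r$ vanishes only at $0$, the quotients $(c_r-m_r')/M_r$ for $r=1,2,3$ are all equal to one constant $\kappa$.
This gives $M_r''+\kappa M_r=c_r$ and the formula \eqref{main}.
It also gives
\begin{equation}\label{riccati}
a_r'=a_r^2+\kappa .
\end{equation}
Conversely, \eqref{main} implies \eqref{R}, and hence \eqref{linear} with $a_r=-M_r''/M_r'$.
This proves the theorem for one face.

By \eqref{ars}, the function $a_r$ is determined by the length function of any one edge at $r$.
It determines $c_r=-a_r(0)$, and it determines $\kappa$ by \eqref{riccati}.
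So the parameters are unique, and they agree on faces that share an edge.
The faces around a vertex are joined by edges at that vertex, and $\Sigma$ is connected.
Therefore $c_r$ and $\kappa$ are defined globally.
Finally, for any $(\kappa,c,\eta)$, the inequalities $M_i'>0$ and $\cosh l_{ij}>1$ hold near $u=0$.
\qed

\subsection{Proof of Corollary \ref{cor:XZ}}\label{sec:XZ}

(a) Since $l_{rs}=d_{rs}+d_{sr}$, the first axiom in \eqref{axioms} reads
\begin{equation}\label{fsystem}
\frac{\partial x_{rs}}{\partial f_r}=x_{rs}+\rho_{sr}.
\end{equation}
On the face $\{123\}$, fix a value $f_3^0$ and put $b_r(f_r)=\rho_{r3}(f_r,f_3^0)$ for $r=1,2$.
Then $\rho_{12}=b_1/b_2$.
Moreover, $b_1/\rho_{13}=b_2/\rho_{23}$, so this quantity is a function $b_3(f_3)$.
Thus $\rho_{rs}=b_r/b_s$ on the face, with nowhere vanishing $C^1$ functions $b_r$.
In the variables given by $du_r=df_r/b_r$, the equation \eqref{fsystem} becomes \eqref{linear} with $a_r=b_r$.
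So the face is variational.

By \eqref{riccati}, we have $b_r\,db_r/df_r=b_r^2+\kappa$, so $b_r^2+\kappa$ is a constant multiple of $e^{2f_r}$.
Multiplying the $b_r$ by a common constant, we may assume that $\kappa\in\{-1,1,0\}$.
Then, respectively,
\[
b_r^2=1+\alpha_re^{2f_r},\qquad b_r^2=-(1+\alpha_re^{2f_r}),\qquad b_r=\beta_re^{f_r},
\]
for constants $\alpha_r$ and $\beta_r\neq0$.
The two equations \eqref{fsystem} for an edge have the particular solution $b_rb_s/\kappa$ if $\kappa\ne0$, and $-\frac12(b_r/b_s+b_s/b_r)$ if $\kappa=0$.
Any two solutions differ by a constant multiple of $e^{f_r+f_s}$.
This yields (I), (II) and (III), with $C_{rs}=\log|\beta_r/\beta_s|$.

The ratio $\rho_{rs}$ determines the pair $(b_r,b_s)$ up to a common constant factor.
Hence the sign of $\kappa$ and the constants $\alpha_r$, $C_{rs}$, $\eta_{rs}$ agree on faces that share an edge.
The last assertion of Theorem \ref{thm:XZ} follows from $\rho_{12}\rho_{23}\rho_{31}=1$.

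(b) The $f_r$ are coordinates exactly where the $a_r$ do not vanish.
There, \eqref{linear} gives
\[
\frac{\partial l_{rs}}{\partial f_r}=\frac{x_{rs}+a_s/a_r}{\sinh l_{rs}}.
\]
This equals $\coth d_{rs}$ for a real $d_{rs}$ if and only if its square exceeds $1$, which is the stated inequality.
In that case, the addition formula gives $\coth(d_{rs}+d_{sr})=\coth l_{rs}$, so $d_{rs}+d_{sr}=l_{rs}$.
Then \eqref{fsystem} gives $\rho_{rs}=a_r/a_s$, and \eqref{axioms} holds.
\qed

\subsection{Split faces}

Let $v*v'=v_1v_1'+v_2v_2'-v_3v_3'$ be the Lorentzian product on $\R^3$.
The outward unit normals of the three boundary geodesics of a hexagon have Gram matrix $G$.
Conversely, any three vectors with Gram matrix $G$ are such normals, up to a Lorentz transformation.

\begin{lemma}\label{lem:split}
The face $\{123\}$ is split if and only if there are smooth curves $\gamma_r:I_r\to\{v:v*v=1\}$ such that $x_{rs}=-\gamma_r(u_r)*\gamma_s(u_s)$ for $r\ne s$.
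\end{lemma}

\begin{proof}
Suppose that the curves exist.
Choose an arclength coordinate on the geodesic $\gamma_r(u_r)^\perp$ that depends smoothly on $u_r$.
Let $\tau_{rs}(u_r,u_s)$ be the coordinate of the foot of the common perpendicular with $\gamma_s(u_s)^\perp$.
Then $\theta_r=\pm(\tau_{rs}-\tau_{rt})$, so the face is split.

Conversely, suppose that the face is split, and draw the hexagon for $u=0$.
Now vary $u_r$ alone, keeping the other two boundary geodesics fixed, and let $\gamma_r(u_r)$ be the outward normal at $r$.
The geodesics $\gamma_1(u_1)^\perp$ and $\gamma_2(u_2)^\perp$ lie on the same side of $\gamma_3(0)^\perp$, at distances $l_{13}(u_1,0)$ and $l_{23}(u_2,0)$.
The feet of the two perpendiculars on $\gamma_3(0)^\perp$ are at distance
\[
\theta_3(u_1,0,0)+\theta_3(0,u_2,0)-\theta_3(0,0,0)=\theta_3(u_1,u_2,0).
\]
By the cosine law, $-\gamma_1(u_1)*\gamma_2(u_2)=x_{12}(u_1,u_2)$.
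The other two edges are treated in the same way.
\end{proof}

On a variational face, the three derivatives in Definition \ref{def:split} coincide.
We denote their common value by $H$.

\begin{lemma}\label{lem:H}
On a variational face, with $a=(a_1,a_2,a_3)^T$, we have
\begin{equation}\label{H}
\Delta H=\kappa+a^TG^{-1}a,\qquad
\partial_rH=\Big(2a_r-\frac{3\,\partial_r\Delta}{\Delta}\Big)H\quad(r=1,2,3).
\end{equation}
Hence $H$ vanishes either identically or nowhere.
The face is split if and only if $\kappa+c^TG(0)^{-1}c=0$, where $c=(c_1,c_2,c_3)^T$.
If it is not split, then any change of variables after which it is still variational multiplies $du_1,du_2,du_3$ by one common constant.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_1=\varphi_2$, so that $H=\partial_3\varphi$.
From \eqref{phi} and \eqref{linear}, we obtain
\[
\Delta\varphi=a_3-\lambda_1q-\lambda_2p,\qquad \partial_3\Delta=a_3\Delta-\delta\varphi .
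\]
Differentiating the first equation in $u_3$ and using \eqref{riccati}, we get
\begin{equation}\label{H2}
\Delta H=\kappa-\lambda_1a_2-\lambda_2a_1+\delta\varphi^2 .
\end{equation}
The inverse of the upper $2\times2$ block of $G$ sends $(a_1,a_2)$ to $-(\lambda_2,\lambda_1)$, and the Schur complement of this block is $\Delta^2/\delta$.
So $a^TG^{-1}a=-\lambda_2a_1-\lambda_1a_2+\delta\varphi^2$, which proves the first formula in \eqref{H}.

Differentiating \eqref{H2} in $u_3$ gives
\[
\partial_3(\Delta H)=2\delta\varphi H=2(a_3\Delta-\partial_3\Delta)H.
\]
This is the second formula for $r=3$, and the other cases follow by symmetry.
The criterion for splitting follows from $a(0)=-c$.

Finally, suppose that the face is not split and is also variational in variables $\tilde u_r$.
With $w_r=d\tilde u_r/du_r$, we have $\varphi/w_2=\varphi/w_1$.
Since $\partial_3\varphi\ne0$, for each $(u_1,u_2)$ there is a $u_3$ with $\varphi\neq0$.
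Hence $w_1(u_1)=w_2(u_2)$ is constant, and the same argument applies to $w_3$.
\end{proof}

\begin{remark}\label{rem:proofnew}
By Lemma \ref{lem:H} and Corollary \ref{cor:XZ} (a), a non-split variational face on which some $a_r$ has a zero is not a discrete conformal structure in any variables.
For example, take $\kappa=0$, $c=(0,1,1)^T$ and all $\eta_{rs}=\eta>1$.
Then $a_1\equiv0$, and $c^TG(0)^{-1}c=2/((1+\eta)(1-2\eta))\ne0$.
\end{remark}

\section{Characterization of globally variational length rules}\label{sec:global}

In this section, $\T$ is simplicial and $l$ is smooth and globally variational.
Let $\{123\}$ and $\{124\}$ be the two faces at an edge $\{12\}$.
Quantities belonging to $\{124\}$ are marked with a bar.
No other face contains both $1$ and $2$, so
\begin{equation}\label{w}
w:=\frac{\partial K_1}{\partial u_2}=\varphi_1+\bar\varphi_1=\varphi_2+\bar\varphi_2 .
\end{equation}
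In particular, the function
\[
\sigma:=\tfrac12(\varphi_1-\varphi_2)=-\tfrac12(\bar\varphi_1-\bar\varphi_2)
\]
depends on neither $u_3$ nor $u_4$.

\subsection{The asymmetry of an edge}

The following proposition is the key step.
The idea is that the derivatives of $z_1,z_2,\varphi_1$ in $u_1,u_2$ form a closed polynomial system.
When $\sigma\ne0$, its integrability conditions have no solutions with large $\varphi_1$, and an algebraic set on which $\varphi_1$ is bounded carries only finitely many values of $\varphi_1$.

\begin{proposition}\label{prop:key}
If $\sigma(u_1,u_2)\neq0$, then $\varphi_1(u_1,u_2,u_3)$ is independent of $u_3$.
\end{proposition}

\begin{proof}
Put $\varphi=\frac12(\varphi_1+\varphi_2)$.
Then $\varphi_1=\varphi+\sigma$, $\varphi_2=\varphi-\sigma$ and $n=\varphi^2+\chi-\sigma^2$.

\smallskip
\noindent\textbf{Step 1: a polynomial system.}
Consider the ring of polynomials in $z_1,z_2,\varphi$ whose coefficients are smooth functions of $(u_1,u_2)$.
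Define derivations $X_1,X_2$ of this ring which act on the coefficients as $\partial_1,\partial_2$, and on the variables by
\begin{align*}
X_1z_1&=\lambda_1(xz_1-z_2)+(x-z_1z_2)(\varphi-\sigma), & X_2z_1&=(1-z_1^2)(\varphi+\sigma),\\
X_2z_2&=\lambda_2(xz_2-z_1)+(x-z_1z_2)(\varphi+\sigma), & X_1z_2&=(1-z_2^2)(\varphi-\sigma),\\
X_1\varphi&=-nz_2-g_1\varphi-h_1, & X_2\varphi&=-nz_1-g_2\varphi-h_2.
\end{align*}
Here
\begin{align*}
g_1&=x\lambda_1+\lambda_2,& h_1&=\partial_1\sigma+(x\lambda_1-\lambda_2)\sigma,\\
g_2&=x\lambda_2+\lambda_1,& h_2&=-\partial_2\sigma-(x\lambda_2-\lambda_1)\sigma .
\end{align*}
By Lemma \ref{lem:derivatives}, $X_r$ becomes $\partial_r$ when the actual functions $z_1,z_2,\varphi$ are substituted.
Therefore these functions satisfy the three polynomial equations
\begin{equation}\label{three}
Q=X_1Q=X_2Q=0,\qquad\text{where } Q=X_2X_1\varphi-X_1X_2\varphi .
\end{equation}

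\smallskip
\noindent\textbf{Step 2: the leading terms.}
Write $\equiv$ for equality modulo polynomials of degree at most one in each of $z_1,z_2,\varphi$.
We have
\begin{align*}
-z_2X_2n&\equiv2n\varphi z_1z_2+2g_2\varphi^2z_2,\\
-nX_2z_2&\equiv-\lambda_2\varphi^2(xz_2-z_1)+(n\varphi+\sigma\varphi^2)(z_1z_2-x),\\
-X_2(g_1\varphi+h_1)&\equiv g_1\varphi^2z_1 .
\end{align*}
Adding these gives
\[
X_2X_1\varphi\equiv n\varphi(3z_1z_2-x)+\varphi^2\big[(x\lambda_1+2\lambda_2)z_1+(x\lambda_2+2\lambda_1)z_2\big]+\sigma\varphi^2(z_1z_2-x).
\]
The formula for $X_1X_2\varphi$ is obtained by exchanging the indices and replacing $\sigma$ by $-\sigma$.
Only the last term changes, so
\[
Q\equiv2\sigma\varphi^2(z_1z_2-x).
\]
Thus the degrees of $Q$ in $(z_1,z_2,\varphi)$ are at most $(1,1,2)$.
By the formulas of Step 1, those of $X_1Q$ are at most $(1,2,3)$, and those of $X_2Q$ are at most $(2,1,3)$.
The coefficients of $\varphi^3$ in $X_1Q$ and $X_2Q$ are, respectively,
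\[
2\sigma\big[z_1(1-z_2^2)-3z_2(z_1z_2-x)\big],\qquad
2\sigma\big[z_2(1-z_1^2)-3z_1(z_1z_2-x)\big].
\]

\smallskip
\noindent\textbf{Step 3: finiteness.}
Fix $(u_1,u_2)$ with $\sigma\ne0$, and let $V\subset\mathbb C^3$ be the set of all solutions $(z_1,z_2,\varphi)$ of \eqref{three}.
We claim that $\varphi$ is bounded on $V$.

Suppose not, and take a sequence in $V$ with $\varphi\to\infty$.
Write $z_r=\xi_r/\zeta_r$ with $|\xi_r|^2+|\zeta_r|^2=1$, and pass to a subsequence along which $\xi_r$ and $\zeta_r$ converge.
Multiply the three equations \eqref{three} by
\[
\zeta_1\zeta_2\varphi^{-2},\qquad \zeta_1\zeta_2^2\varphi^{-3},\qquad\zeta_1^2\zeta_2\varphi^{-3},
\]
respectively, and take the limit.
By Step 2, the limiting values satisfy
\[
\xi_1\xi_2=x\zeta_1\zeta_2,\qquad\xi_1(\zeta_2^2-\xi_2^2)=0,\qquad\xi_2(\zeta_1^2-\xi_1^2)=0,
\]
where the first equation has been used to simplify the other two.
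If $\xi_1=0$, the third equation gives $\xi_2=0$, and then the first gives $x=0$.
The case $\xi_2=0$ is symmetric.
If $\xi_1\xi_2\neq0$, then $\xi_r=\pm\zeta_r$ for $r=1,2$, and so $x=\pm1$.
All cases contradict $x>1$, which proves the claim.

By Chevalley's theorem, the projection of the algebraic set $V$ to the $\varphi$-line is finite or has finite complement.
It is bounded, so it is finite.
The continuous function $u_3\mapsto\varphi(u_1,u_2,u_3)$ on the interval $I_3$ takes its values in this finite set.
Hence it is constant, and so is $\varphi_1=\varphi+\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global} (a) and (b)}\label{sec:proofab}

For each edge $\{rs\}$ of the face $\{123\}$, the asymmetry $\partial_s\theta_r-\partial_r\theta_s$ is independent of the third variable.
Hence
\[
\partial_2\partial_3\theta_1=\partial_1\partial_3\theta_2=\partial_1\partial_2\theta_3=:H .
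\]
If $H\equiv0$, the face is split.
Otherwise, the open set $\Omega=\{H\ne0\}\subset I_1\times I_2\times I_3$ is nonempty.
By Proposition \ref{prop:key}, applied to each of the three edges, all three asymmetries vanish on $\Omega$.
So the face is variational on every box contained in $\Omega$.
By Lemma \ref{lem:H},
\[
\partial_rH=\Big(2a_{rs}-\frac{3\,\partial_r\Delta}{\Delta}\Big)H\quad\text{on }\Omega,
\]
where $a_{rs}$ is given by \eqref{ars} for either $s\ne r$.
The coefficient is continuous on all of $I_1\times I_2\times I_3$.
Thus, along any compact segment starting in $\Omega$, the derivative of $\log|H|$ is bounded for as long as $H\neq0$, and $H$ cannot reach zero.
Therefore $\Omega=I_1\times I_2\times I_3$, and the face is variational.
This proves (a).

Under the hypothesis of (b), each edge lies in a non-split face, and this face is variational by (a).
So $\sigma=0$ on every edge.
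Then all faces are variational, and Theorem \ref{thm:face} applies.
\qed

\subsection{Proof of Theorem \ref{thm:global} (c)}

We consider the edge $\{12\}$ and distinguish three cases.
By (a), they cover all possibilities.

\smallskip
\noindent\textbf{Case 1: $w\equiv0$.}
By \eqref{w}, we have $\partial_3\varphi_1=\partial_4\bar\varphi_1=0$, so both faces are split.
Draw the two hexagons for $u=0$ side by side, and construct the curves of Lemma \ref{lem:split} for each of them as in its proof.
The geodesics $\gamma_1(u_1)^\perp$ and $\bar\gamma_1(u_1)^\perp$ lie on the same side of $\gamma_2(0)^\perp$, at the same distance $l_{12}(u_1,0)$.
The feet of their perpendiculars on $\gamma_2(0)^\perp$ coincide, because $\theta_2+\bar\theta_2$ is independent of $u_1$.
Hence $\gamma_1=\bar\gamma_1$, and similarly $\gamma_2=\bar\gamma_2$.
This gives (i).

\smallskip
\noindent\textbf{Case 2: one of the two faces is variational.}
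With the notation of Section \ref{sec:proofface}, put $Y=R-m_1m_2$ and $W=R+m_1m_2$.
These functions are positive, and $Y/W=(x-1)/(x+1)=\tanh^2(l_{12}/2)$.
By \eqref{R},
\[
\partial_1Y=\partial_2Y=-m_1m_2'-m_1'm_2,\qquad
\partial_1W=-\partial_2W=m_1'm_2-m_1m_2' .
\]
So $Y$ is a function of $u_1+u_2$ and $W$ is a function of $u_1-u_2$.
Since $m_r''=-\kappa m_r$, the quantity $A=m_1'm_2'-\kappa R$ is constant, and
\[
Y''=-A-\kappa Y,\qquad W''=-A-\kappa W .
\]
The first integrals $(Y')^2+2AY+\kappa Y^2$ and $(W')^2+2AW+\kappa W^2$ differ by $4m_1m_2(m_1'm_2'-A-\kappa R)=0$.
If $A_0$ is their common value, then \eqref{elliptic} holds with $P(Z)=A_0-2AZ-\kappa Z^2$.

\smallskip
\noindent\textbf{Case 3: both faces are split and $w\not\equiv0$.}
Now $\varphi_r$, $\bar\varphi_r$, $n$ and $\bar n$ depend only on $(u_1,u_2)$.
Differentiating \eqref{dphi} and its mirror image in $u_3$ gives $n\,\partial_3z_1=n\,\partial_3z_2=0$.
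By the cosine law, $l_{13}$ is a smooth function of $l_{12},\theta_1,\theta_2$.
Since $\partial_3l_{13}\ne0$ on a dense set, it follows that $n\equiv0$.
Similarly, $\bar n\equiv0$.
Thus
\begin{equation}\label{flat}
\varphi_1\varphi_2=\bar\varphi_1\bar\varphi_2=-\chi,\qquad
\partial_r\varphi_r=-x\lambda_r\varphi_r-\lambda_s\varphi_s\quad(\{r,s\}=\{1,2\}),
\end{equation}
and the $\bar\varphi_r$ satisfy the same differential equations.

Adding the equations for the two faces gives $\partial_rw=-(x\lambda_r+\lambda_s)w$.
So $w$ has no zeros.
From $\varphi_1\varphi_2=(w-\varphi_1)(w-\varphi_2)$, we then get $w=\varphi_1+\varphi_2$.
In other words, $\bar\varphi_1=\varphi_2$ and $\bar\varphi_2=\varphi_1$.
Subtracting the equations for the two faces now gives $\partial_r\sigma=-(x\lambda_r-\lambda_s)\sigma$.
Put $S=\sinh l_{12}$.
As $x\lambda_r=\partial_r\log S$, we obtain
\begin{equation}\label{wS}
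\partial_r(wS)=-\lambda_s\,wS,\qquad\partial_r(\sigma S)=\lambda_s\,\sigma S .
\end{equation}

Since $w\ne0$, the first equation implies $\partial_1\lambda_1=\partial_2\lambda_2$.
But $\lambda_r=\partial_r\log\tanh(l_{12}/2)$.
So $\log\tanh(l_{12}/2)$ solves the wave equation on the rectangle $I_1\times I_2$, and \eqref{elliptic} holds with smooth functions $0<Y<W$.
Setting $y_+=Y'/(2Y)$ and $y_-=W'/(2W)$, we have
\[
\lambda_1=y_+-y_-,\qquad\lambda_2=y_++y_-,\qquad x=\frac{W+Y}{W-Y},\qquad S=\frac{2\sqrt{YW}}{W-Y}.
\]
In particular, $\lambda_s=\partial_r\log\sqrt{YW}$.
Integrating \eqref{wS} gives
\[
w=\mu\,\frac{W-Y}{YW},\qquad 2\sigma=\nu(W-Y),
\]
for real constants $\mu\ne0$ and $\nu$.
By \eqref{flat}, we have $4\chi=4\sigma^2-w^2$, that is,
\begin{equation}\label{chi}
4(y_+'+xy_+^2)+4(y_-'-xy_-^2)=(W-Y)^2\Big(\nu^2-\frac{\mu^2}{Y^2W^2}\Big).
\end{equation}

It remains to find $P$.
At each point $(u_1,u_2)$, the numbers $0,Y,W$ are distinct.
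So there is a unique polynomial $P$ of degree at most $4$ such that
\[
P(0)=\mu^2,\quad P(Y)=(Y')^2,\quad P'(Y)=2Y'',\quad P(W)=(W')^2,\quad P'(W)=2W''.
\]
Its coefficients are smooth functions of $(u_1,u_2)$, and we must show that they are constant.
The coefficient of $Z^4$ is the sum of the residues of $P(Z)/\big(Z(Z-Y)^2(Z-W)^2\big)$ at $0$, $Y$ and $W$.
This sum is
\[
\frac{\mu^2}{Y^2W^2}+\frac{4(y_+'+xy_+^2)}{(W-Y)^2}+\frac{4(y_-'-xy_-^2)}{(W-Y)^2},
\]
which equals $\nu^2$ by \eqref{chi}.

Let $\dot P$ be the polynomial obtained by applying $\frac12(\partial_1+\partial_2)$ to the coefficients of $P$.
Then $\deg\dot P\le3$ and $\dot P(0)=0$.
Since $W$ is constant in this direction, $\dot P(W)=\dot P'(W)=0$.
Differentiating $P(Y)=(Y')^2$ gives $\dot P(Y)=2Y'Y''-P'(Y)Y'=0$.
So $\dot P$ has four zeros counted with multiplicity, and $\dot P=0$.
The same argument, with $Y$ and $W$ exchanged, applies to $\frac12(\partial_1-\partial_2)$.
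Hence $P$ is independent of $(u_1,u_2)$, which proves (ii).
\qed

\subsection{Proof of Corollary \ref{cor:obstruction}}

By Section \ref{sec:XZ}, on each face $T$ we have $\rho_{ij}=b_i^T/b_j^T$, and $T$ is variational in the variables given by $df_i/b_i^T$.
For two faces $T,T'$ sharing an edge at $i$, the functions $b_i^T$ and $b_i^{T'}$ differ by a constant factor.
Fix a point $f^0$.
Then $\hat b_i=b_i^T(f_i)/b_i^T(f_i^0)$ is independent of $T$, and
\[
\rho_{ij}(f)=\rho_{ij}(f^0)\,\hat b_i/\hat b_j .
\]
So $[\rho]$ is independent of $f$.

If $\rho_{ij}(f^0)=\beta_i/\beta_j$ for constants $\beta_i\ne0$, then all faces are variational in the variables given by $du_i=df_i/(\beta_i\hat b_i)$.
Conversely, suppose that the structure is globally variational in some variables $u_i$.
Being split does not depend on the variables, so all faces are variational in the $u_i$ by Theorem \ref{thm:global}.
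By Lemma \ref{lem:H}, $b_i^T$ equals $df_i/du_i$ times a constant depending only on $T$.
Thus $\rho_{ij}=(df_i/du_i)/(df_j/du_j)$ is a coboundary.

For the last assertion, take (III) with $\epsilon\equiv1$, a constant $\eta>2$ and $f$ near $0$.
This is a discrete conformal structure by Corollary \ref{cor:XZ} (b).
For $C=0$ and $f=0$, every face has $\kappa=0$, $a=(1,1,1)^T$ and $a^TG^{-1}a=3/(3-2\eta)\ne0$.
So no face is split when $C$ is small.
If $C$ is a small cocycle that is not a coboundary, then $\rho_{ij}(0)=e^{C_{ij}}$ represents a nontrivial class.
\qed

\section{Relationships with confocal conics and closed surfaces}\label{sec:relations}

\subsection{Elliptic examples}\label{sec:example}

We construct globally variational rules on the four-holed sphere.
The equality of lengths used in the gluing is an instance of Ivory's theorem on confocal conics (see \cite{IT}), and we check it directly.

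Let $\sn,\cn,\dn$ be the Jacobi functions of modulus $k\in(0,1)$, with real quarter period $\omega$, and put $k'=\sqrt{1-k^2}$.
For $h>1/\sqrt{k'}$, the curve
\[
\gamma_h(t)=\Big(\sqrt{1+h^2}\,\cn t,\ \sqrt{1+k'^2h^2}\,\sn t,\ h\dn t\Big)
\]
satisfies $\gamma_h*\gamma_h=1$.
Choose two such parameters $h,\tilde h$, and put $t_r=(r-1)\omega+(-1)^ru_r$ for $r=1,\dots,4$.
Consider the four vectors
\[
\gamma_h(t_1),\quad\gamma_{\tilde h}(t_2),\quad\gamma_h(t_3),\quad\gamma_{\tilde h}(t_4).
\]
At $u=0$, the product of two cyclically consecutive vectors is $-h\tilde hk'<-1$, and the other two products are also less than $-1$.
So for small $u$, they are the outward normals of alternate sides of a right-angled octagon.
Exchanging $h$ and $\tilde h$ gives a second octagon.

The product $\gamma_h(s)*\gamma_{\tilde h}(t)$ is symmetric in $h$ and $\tilde h$.
Hence the sides joining consecutive boundary geodesics have the same lengths in the two octagons.
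Glue the octagons along these four sides, and add the diagonal $\{13\}$ in the first and the diagonal $\{24\}$ in the second.
The result is an analytic length rule on the tetrahedral triangulation.
All its faces are split by Lemma \ref{lem:split}.

\begin{proposition}\label{prop:example}
This rule is globally variational.
If $\tilde h$ is close to $h$, then the face $\{123\}$ is not variational in any variables.
In particular, the rule is then not a discrete conformal structure in any variables.
\end{proposition}

\begin{proof}
Let $v$ be a fixed unit spacelike vector and $\gamma(t)$ a moving one, with $x=-v*\gamma>1$.
The foot on $v^\perp$ of the common perpendicular of $v^\perp$ and $\gamma^\perp$ moves with signed speed
\[
\frac{\det(v,\gamma,\gamma')}{x^2-1}.
\]
Indeed, by invariance under the identity component of the Lorentz group, we may take $v=(0,1,0)$ and $\gamma=(S\sinh\tau,-x,S\cosh\tau)$ with $S^2=x^2-1$.
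Then the foot has arclength coordinate $\tau$, and the determinant is $S^2\tau'$.

The cross product of $(\cn,\sn,\dn)$ with its derivative is $(-\cn,-k'^2\sn,\dn)$.
Therefore
\[
D(s,t)=\det\big(\gamma_h(s),\gamma_{\tilde h}(t),\gamma_{\tilde h}'(t)\big)
\]
is a linear combination of $\cn s\cn t$, $\sn s\sn t$ and $\dn s\dn t$, and so it is symmetric in $s,t$.
The same is true of the function $\tilde D$ obtained by exchanging $h$ and $\tilde h$.

In either octagon, the arc at $r$ runs from the foot of the perpendicular to $r-1$ to the foot of the perpendicular to $r+1$, with indices taken modulo $4$.
Adding the contributions of the two octagons, we get
\[
\frac{\partial K_r}{\partial t_{r+1}}=\varepsilon\,\frac{(D+\tilde D)(t_r,t_{r+1})}{\sinh^2l_{r,r+1}}=-\frac{\partial K_{r+1}}{\partial t_r},\qquad
\frac{\partial K_r}{\partial t_{r+2}}=0,
\]
where $\varepsilon=\pm1$ is fixed by the orientation.
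Since $dt_r/du_r=(-1)^r$, the rule is globally variational.

Now take $\tilde h=h$.
Then $D(s,t)$ is a positive multiple of $\dn s\dn t-\cn s\cn t-k'^2\sn s\sn t$, which is nonzero at $(0,\omega)$, $(\omega,2\omega)$ and $(0,2\omega)$.
On the face $\{123\}$ near $u=0$, the same computation gives $\partial\theta_r/\partial t_s=-\partial\theta_s/\partial t_r\ne0$ for $r\ne s$.
Hence
\[
\frac{\partial_2\theta_1\cdot\partial_3\theta_2\cdot\partial_1\theta_3}{\partial_1\theta_2\cdot\partial_2\theta_3\cdot\partial_3\theta_1}=-1 .
\]
This ratio is unchanged by a change of variables, and it equals $1$ on a variational face.
By continuity, it remains negative for $\tilde h$ close to $h$.
The last assertion follows from Corollary \ref{cor:XZ} (a).
\end{proof}

In this example, $\cosh l_{12}$ extends to a nonconstant doubly periodic meromorphic function of $u_1$.
So elliptic functions cannot be avoided in Theorem \ref{thm:global} (c).

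\subsection{Closed surfaces}

Let $\T$ now be a triangulation of a closed connected surface, whose faces are nondegenerate hyperbolic triangles or nondegenerate spherical triangles.
Let $\theta_i$ denote the inner angles and put $K_i=2\pi-\sum\theta_i$.
Definitions \ref{def:rule} and \ref{def:split} apply without change.
The following result is a converse to the variational principle of Glickenstein-Thomas \cite{GT} in these two geometries.

\begin{theorem}\label{thm:closed}
Theorem \ref{thm:face} holds in this setting, with the left side of \eqref{main} replaced by $-\cosh l_{ij}$ in the hyperbolic case and by $-\cos l_{ij}$ in the spherical case.
The constants $\eta_{ij}$ are the values of these functions at $u=0$, and they range over those of all nondegenerate metrics.
Parts (a) and (b) of Theorem \ref{thm:global} also hold, provided that in the spherical case no $l_{ij}$ equals $\pi/2$ on a nonempty open set.
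\end{theorem}

\begin{proof}
Put $x_{rs}=-\cosh l_{rs}$ or $x_{rs}=-\cos l_{rs}$, respectively.
Then $x_{rs}^2\neq1$ and $\det G>0$, and we take $\Delta=\sqrt{-1}\,\sqrt{\det G}$.
By the cosine and sine laws, \eqref{cos} holds with $\theta_r$ replaced by $\sqrt{-1}\,\theta_r$ in the hyperbolic case, and by $-\sqrt{-1}\,\theta_r$ in the spherical case.
A constant factor does not affect Definitions \ref{def:rule} and \ref{def:split}.

The arguments for Lemma \ref{lem:derivatives}, Section \ref{sec:proofface} and the formulas \eqref{H} use only \eqref{cos}, $x_{rs}^2\ne1$ and $\Delta\ne0$.
They are valid when $\Delta$, $z_r$ and $\varphi_r$ are complex valued.
The proof of Proposition \ref{prop:key} is already carried out over $\mathbb C$, and it uses in addition only that $x\ne0$.
It therefore gives $\sigma\,\partial_3\varphi_1=0$ on a dense set, and hence everywhere by continuity.
Section \ref{sec:proofab} now applies verbatim.
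\end{proof}

The Euclidean case is not covered by this argument, because there the Gram matrix in the proof of Lemma \ref{lem:linear} is singular.

\end{document}
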